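\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title[Sums of powers of three singular moduli]{Sums of equal powers of three singular moduli: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a \in \Z_{>0}$ and $\epsilon_1, \epsilon_2, \epsilon_3 \in \{\pm 1\}$. Fowler determined the singular moduli $x_1, x_2, x_3$ for which $\epsilon_1 x_1^a + \epsilon_2 x_2^a + \epsilon_3 x_3^a$ is rational. We give a short proof of his theorem, which handles all signs, exponents, and class numbers together. Its inputs are the classical theories of complex multiplication and of genera, and one standard estimate for the $j$-function. It needs no machine computation, no linear forms in logarithms, and no lower bound for class numbers.
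\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The values of the modular function $j$ at imaginary quadratic points of the upper half plane are called singular moduli. Polynomial equations in singular moduli are governed by the Andr\'e--Oort conjecture for $\C^n$, a theorem of Pila \cite{Pila11}. Since that theorem is ineffective, solving a given equation requires further arguments. For equations in two unknowns, see e.g.\ \cite{ABP15, LucaRiffaut19, Riffaut19}. This article gives a new proof of the following result of Fowler in three unknowns.

\begin{thm}[{\cite[Theorem~1.1]{Fowler23}}]\label{thm:sum}
Fix $a \in \Z_{>0}$ and signs $\epsilon_1, \epsilon_2, \epsilon_3 \in \{\pm 1\}$. Singular moduli $x_1, x_2, x_3$ satisfy
\[ \epsilon_1 x_1^a + \epsilon_2 x_2^a + \epsilon_3 x_3^a \in \Q \]
precisely in the following cases, up to a permutation of the indices:
\begin{enumerate}
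\item $x_1, x_2, x_3$ are all rational;
\item $x_1$ is rational, $x_2 = x_3$, and $\epsilon_2 = -\epsilon_3$;
\item $x_1$ is rational, $x_2, x_3$ are the two conjugates of a singular modulus of degree $2$, and $\epsilon_2 = \epsilon_3$;
\item $x_1, x_2, x_3$ are the three conjugates of a singular modulus of degree $3$, and $\epsilon_1 = \epsilon_2 = \epsilon_3$.
\end{enumerate}
\end{thm}

We also recover its application to the Fermat equation, without the appeal to Wiles's theorem made in \cite{Fowler23}.

\begin{cor}[{\cite[Corollary~1.3]{Fowler23}}]\label{cor:fermat}
For $a \in \Z_{>0}$, the equations $x_1^a + x_2^a \pm x_3^a = 0$ have no solution in non-zero singular moduli.
\end{cor}

The paper \cite{Fowler23} also contains separate theorems on products of singular moduli. We do not reprove those.

Fowler's proof of Theorem~\ref{thm:sum} first extends a primitive element theorem of Faye and Riffaut \cite{FayeRiffaut18}. It then divides into cases according to the signs, the class numbers, and the ratios of the discriminants, and many of these cases are finished in PARI. It relies on \cite{LucaRiffaut19, Riffaut19}, and hence on linear forms in logarithms. It also relies on the tables of Allombert, Bilu, and Pizarro-Madariaga \cite{ABP15}, and hence on the Siegel--Tatuzawa theorem and on Watkins's class number computations. More recently, Fowler \cite{Fowler24} has treated arbitrary rational coefficients when $a=1$. In \cite{Fowler26} he bounds the discriminants effectively for any exponent and any number of terms, but these bounds are far too large to give Theorem~\ref{thm:sum}.

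Our proof subtracts two Galois conjugates of the equation and looks at the largest term. This gives the theorem at once, unless singular moduli of two different but very close discriminants generate the same field. The next result excludes that possibility. Here $J_d$ denotes the dominant singular modulus of discriminant $-d$, as defined in Section~\ref{sec:background}.

\begin{prop}\label{prop:gap}
If $d > e$ and $\Q(J_d) = \Q(J_e) \neq \Q$, then $d - e \geq \sqrt{e}/2$.
\end{prop}

Proposition~\ref{prop:gap} can be read off from a table in \cite{ABP15} (see Remark~\ref{rmk:table}), and a reader who accepts that table needs only Lemma~\ref{lem:size} and Section~\ref{sec:proof}. We prove it instead by an elementary count, so that none of the deep inputs behind the table is required.

Several ingredients come from earlier work. The use of dominant singular moduli follows \cite{ABP15}. The estimate behind Lemma~\ref{lem:size}(2), and the idea of sorting a relation by its number of dominant terms, appear in the work of Fowler and Tron \cite{FowlerTron26} on the equation $x_1 - x_2 = x_3 - x_4$. Lemma~\ref{lem:2elem} is contained in the proof of \cite[Theorem~4.1]{ABP15}, which builds on an observation of Andr\'e and Edixhoven. Comparing the class number formula with genus theory, as in Lemma~\ref{lem:shape}, is a known device; see \cite[Proposition~2.9]{BGT26}. The principle that two discriminants with very small class number repel each other goes back to Landau \cite{Landau18}. What we add is the coset argument of Section~\ref{sec:proof} and the counting proof of Proposition~\ref{prop:gap}.

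Section~\ref{sec:background} collects the standard facts that we use. Proposition~\ref{prop:gap}, Theorem~\ref{thm:sum}, and Corollary~\ref{cor:fermat} are proved in Sections~\ref{sec:gap}, \ref{sec:proof}, and \ref{sec:fermat} respectively.

\section{Background}\label{sec:background}

\subsection{Basic properties of singular moduli}

Throughout, $-d$ and $-e$ are negative discriminants, i.e.\ negative integers congruent to $0$ or $1$ modulo $4$. The Kronecker symbol $\chi_d = (-d/\cdot)$ is an odd Dirichlet character modulo $d$.

The singular moduli of discriminant $-d$ are the numbers $j((-B+\sqrt{-d})/2A)$, where $(A,B,C)$ runs over the reduced primitive positive definite forms of discriminant $-d$. They make up one Galois orbit over $\Q$, whose size is the class number $h(-d)$ \cite[Proposition~13.2]{Cox89}. They are rational if $d < 15$. Exactly one reduced form has $A = 1$. The corresponding singular modulus $J_d$ is real, and is called \emph{dominant}.

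\subsection{Bounds on singular moduli}

By \cite[Lemma~1]{BMZ13}, the singular modulus $x$ attached to a reduced form $(A,B,C)$ of discriminant $-d$ satisfies
\begin{equation}\label{eq:bmz}
\bigl\lvert \lvert x \rvert - \exp(\pi \sqrt{d}/A) \bigr\rvert \leq 2079.
\end{equation}

\begin{lem}\label{lem:size}
Let $d \geq 15$ and $R = \exp(\pi\sqrt{d}/2)$.
\begin{enumerate}
\item If $e \leq d$, then every non-dominant singular modulus $x$ of discriminant $-e$ satisfies $\lvert x \rvert < 6R$.
\item If $e < d$, then $\lvert J_d \rvert > \lvert J_e \rvert + 30R$.
\item If $e \geq 15$ and $d - e \geq \sqrt{e}/2$, then $\lvert J_d \rvert > 2\lvert J_e \rvert + 30R$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $d \geq 15$, we have $R > 430$ and $R > 100\sqrt{d}$. In particular $2079 < 5R$, which gives (1).

For (2), put $t = \pi/(2\sqrt{d}) < 1/2$. Then $\pi(\sqrt{d} - \sqrt{e}) \geq t$ and $1 - \exp(-t) \geq t/(1+t) > 1/\sqrt{d}$. So \eqref{eq:bmz} gives
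\[ \lvert J_d \rvert - \lvert J_e \rvert > R^2/\sqrt{d} - 10R > 90R. \]

The hypotheses of (3) imply that $\sqrt{d} - \sqrt{e} > 0.24$. They also imply that $d \geq 19$, so $R > 900$. Hence
\[ \lvert J_d \rvert - 2\lvert J_e \rvert > (1 - 2\exp(-0.24\pi))R^2 - 15R > 0.05R^2 - 15R > 30R. \qedhere \]
\end{proof}

\subsection{Fields generated by singular moduli}

Put $F_d = \Q(J_d)$ and $L_d = F_d(\sqrt{-d})$, so that $F_d = L_d \cap \R$. The field $L_d$ is the ring class field of discriminant $-d$. It is Galois over $\Q$, the subgroup $H_d = \Gal(L_d/\Q(\sqrt{-d}))$ is isomorphic to the class group, and every element of $\Gal(L_d/\Q)$ outside $H_d$ has order $2$ \cite[Lemma~9.3 and Theorem~11.1]{Cox89}. If $d = \ell^2 e$ with $\ell$ prime and $e > 4$, then $L_e \subset L_d$ and, by \cite[Corollary~7.28]{Cox89},
\begin{equation}\label{eq:degree}
[L_d : L_e] = \ell - \chi_e(\ell).
\end{equation}

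The \emph{prime discriminants} are $-4$, $8$, $-8$, and $p^* = (-1)^{(p-1)/2}p$ for odd primes $p$. Let $P_d$ be the set of prime discriminants $D$ such that $-d/D$ is an integer congruent to $0$ or $1$ modulo $4$. Thus $p^* \in P_d$ if and only if $p \mid d$. The set $P_d$ contains all of $-4, 8, -8$ if $32 \mid d$, and at most one of them otherwise. If $-d$ is fundamental, then it is the product of the elements of $P_d$.

Call $-d$ \emph{$2$-elementary} if $H_d$ has exponent at most $2$. By genus theory \cite[\S3.B, Theorem~3.15]{Cox89}, the symbols $(D/\cdot)$ with $D \in P_d$ generate the group of quadratic characters of the class group. Under the Artin map, $(D/\cdot)$ corresponds to the field $\Q(\sqrt{-d}, \sqrt{D})$. Therefore
\begin{equation}\label{eq:genus}
L_d = \Q(\sqrt{D} : D \in P_d) \quad \mbox{if $-d$ is $2$-elementary.}
\end{equation}

\section{Discriminants with the same field}\label{sec:gap}

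We first show that a counterexample to Proposition~\ref{prop:gap} consists of two $2$-elementary discriminants $-Np$ and $-Nq$, with $p, q$ prime. Such discriminants have few split primes, so their characters agree at most integers. This will contradict the fact that both characters are odd.

\subsection{Three lemmas on $2$-elementary discriminants}

\begin{lem}\label{lem:2elem}
If $F_d = F_e$ and $\Q(\sqrt{-d}) \neq \Q(\sqrt{-e})$, then $-d$ and $-e$ are $2$-elementary.
\end{lem}

\begin{proof}
By symmetry, it suffices to treat $-d$. If $L_d = L_e$, then $H_d$ and $H_e$ are distinct subgroups of index $2$. So the abelian group $H_d$ is generated by $H_d \setminus H_e$, whose elements have order $2$. If $L_d \neq L_e$, then $F_d = L_d \cap L_e$ is Galois over $\Q$. Complex conjugation $\iota$ is then central in $\Gal(L_d/\Q)$, and $g^2 = (g\iota)^2 = 1$ for all $g \in H_d$.
\end{proof}

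\begin{lem}\label{lem:split}
Let $-d$ be $2$-elementary. Put $w = 2$ if $d \equiv 8 \bmod 16$, and $w = 4$ otherwise.
\begin{enumerate}
\item A prime $\ell$ with $\chi_d(\ell) = 1$ satisfies $\ell \geq \sqrt{d}/2$, and $\ell > p/w$ for every prime $p \mid d$.
\item The number of such primes $\ell \leq X$ is at most $\pi w h(-d) X/(4\sqrt{d})$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Lemma~3.10]{Cox89}, each class contains a form $(A,0,C)$, $(A,A,C)$, or $(A,B,A)$. The last is equivalent to $(2A-B, 2A-B, A)$, so the first two shapes suffice. The second has $d = A(4C-A)$, and so does not occur if $d \equiv 8 \bmod 16$. Consider the identities
\begin{align*}
2(Ax^2 + Cy^2) &= 2Ax^2 + 2Cy^2,\\
4(Ax^2 + Cy^2) &= 4Ax^2 + C(2y)^2,\\
4(Ax^2 + Axy + Cy^2) &= A(2x+y)^2 + (4C-A)y^2.
\end{align*}
They attach to each class a factorisation $d = rs$ such that every integer $\ell$ represented by the class satisfies
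\[ w\ell = ru^2 + sv^2 \quad \mbox{for some } u, v \in \Z_{\geq 0}. \]

A prime $\ell$ with $\chi_d(\ell) = 1$ is represented by some class. It does not divide $rs$ and it divides $w\ell$ to an odd power, so $u, v \geq 1$. Hence $w\ell \geq r + s$, which gives (1). The number of pairs $u, v \geq 1$ with $ru^2 + sv^2 \leq wX$ is at most the area $\pi wX/(4\sqrt{d})$ of a quarter of this ellipse, which gives (2).
\end{proof}

Suppose that $-d$ is $2$-elementary and $F_d \neq \Q$. By \eqref{eq:genus}, the field $F_d$ is generated by the $\sqrt{D}$ for positive $D \in P_d$ and the $\sqrt{DD'}$ for distinct negative $D, D' \in P_d$. Its conductor $N$ is the least common multiple of the discriminants of these real quadratic fields. So $N \geq 5$ and $N \mid d$. Write $c$ for the least common multiple of $P_d$. At least one element of $P_d$ is negative. If exactly one is, then $N$ is the product of the positive elements. If two or more are, then $N = c \geq 8$.

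\begin{lem}\label{lem:shape}
In this situation, suppose that $d > 4N^2$. Then $N$ is a product of distinct positive prime discriminants, and $d = Np$ for a prime $p \equiv 3 \bmod 4$.
\end{lem}

\begin{proof}
Note that $d > 100$. Suppose that $-d$ is not fundamental, and let $\ell$ be any prime such that $d = \ell^2 e$ for a discriminant $-e$. If $e \leq 4$, then $\ell \geq 7$ and $P_d = \{-e, \ell^*\}$, so $\ell \mid N$ and $d \leq 4N^2$. Hence $e > 4$. As $L_e \subset L_d$, the discriminant $-e$ is $2$-elementary, and we may compare \eqref{eq:degree} with \eqref{eq:genus}.
\begin{itemize}
\item Let $\ell$ be odd. Then $P_d = P_e \cup \{\ell^*\}$, so $\ell - \chi_e(\ell) \leq 2$. Thus $\ell = 3$, $3 \nmid e$, and $-3 \in P_d \setminus P_e$.
\item Let $\ell = 2$. If $e$ were odd, then $P_d = P_e$ and so $\chi_e(2) = 1$. Lemma~\ref{lem:split} would give $e \leq 16$, contrary to $d > 100$. So $4 \mid e$, whence $-4 \in P_d$ and $[L_d : L_e] = 2$. In particular $P_d \neq P_e$. It follows that $32 \nmid e$, and that $-4$ or $-8$ lies in $P_d \setminus P_e$.
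\end{itemize}
Since $P_e$ already has a negative element, $P_d$ has at least two. So $N = c \geq 8$. We have also shown that $d$ is not divisible by $2^7$, by $3^3$, or by the square of a larger prime. Since $4 \mid c$ if $16 \mid d$, and $8 \mid c$ if $32 \mid d$, this gives $d \mid 24c$. Then $d \leq 24N < 4N^2$, a contradiction.

So $-d$ is fundamental, and $c = d > N$. Hence $P_d$ has a single negative element $D$, and $d = N\lvert D \rvert$. As $\lvert D \rvert > 4N > 8$, the number $\lvert D \rvert$ is a prime congruent to $3$ modulo $4$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}

Suppose that $F_d = F_e \neq \Q$ and $0 < d - e < \sqrt{e}/2$. Then $\Q(\sqrt{-d}) \neq \Q(\sqrt{-e})$, since otherwise $\sqrt{d} - \sqrt{e} \geq \sqrt{3}$. By Lemma~\ref{lem:2elem}, both discriminants are $2$-elementary. The conductor $N$ of $F_d$ divides $d - e$, so $d > e > 4N^2$. Lemma~\ref{lem:shape} gives
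\[ d = Np, \qquad e = Nq, \]
with primes $p \equiv q \equiv 3 \bmod 4$. Write $\phi = \varphi(N)$ and $h = [F_d : \Q]$. If $N$ is the product of $k$ positive prime discriminants, then $h = 2^k$ and $\phi \geq 4^k$. So $\phi \geq 4$ and $h \leq \sqrt{\phi}$.

Lemma~\ref{lem:split} applies to both discriminants, with $w = 4$ if $N$ is odd and $w = 2$ if $N$ is even. As $e > 100$, it shows that neither character takes the value $1$ at $2$ or $3$. Since $3 \nmid de$, we get $d \equiv e \bmod 3$. If $N$ is odd, we also get $d \equiv e \bmod 8$. In either case $6w \mid p - q$. Therefore
\begin{equation}\label{eq:large}
\sqrt{e} > 2(d-e) \geq 12wN, \qquad wN(p-q) < \frac{we}{2\sqrt{e}} < \frac{q}{24}.
\end{equation}
In particular, $q > 576$ and $p < 1.01q$. We now estimate in two ways the size of
\[ S = \{ n \in \Z : 0 < n < d, \ \gcd(n, e) = 1, \ \chi_d(n) \neq \chi_e(n) \}. \]

\subsubsection{The lower bound}
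The character $\chi_e$ is the product of an even real character modulo $N$ and the Legendre symbol modulo $q$. Let $n$ be coprime to $e$, with inverse $\bar{n}$ modulo $q$. Since $N \mid d$,
\[ \chi_e(n)\chi_e(d-n) = \Big(\frac{n(d-n)}{q}\Big) = \Big(\frac{d\bar{n} - 1}{q}\Big). \]
As $n$ runs over the units modulo $q$, the number $d\bar{n} - 1$ runs over every class except the non-residue $-1$. So $\chi_e(n)\chi_e(d-n) = 1$ for exactly $\phi(q-1)/2$ integers $n \in [1, e]$. On the other hand, $\chi_d(n)\chi_d(d-n) = -\chi_d(n)^2 \leq 0$ for all $n$. For each of these integers, one of $n$ and $d-n$ thus lies in $S$. Hence
\begin{equation}\label{eq:lower}
\# S \geq \phi(q-1)/4.
\end{equation}

\subsubsection{The upper bound}
Every $n \in S$ can be written $n = t\ell$, where $\gcd(t, N) = 1$ and $\ell \nmid e$ is a prime with $\chi_d(\ell) \neq \chi_e(\ell)$. The case $\ell = p$ accounts for at most $\phi$ values of $n$. Otherwise one of $\chi_d(\ell), \chi_e(\ell)$ equals $1$. Then $\ell > q/w$ by Lemma~\ref{lem:split}, so $t < wNp/q < wN + 1$ by \eqref{eq:large}. This leaves at most $4\phi$ values of $t$, and the sum of their reciprocals is at most $1.7\sqrt{\phi}$. Indeed, $1 + 1/2 + \dots + 1/M \leq 0.85\sqrt{M}$ holds for $M = 16$, and then for all larger $M$ by induction.

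For a given $t$, we have $\ell \leq d/t$. By Lemma~\ref{lem:split} and \eqref{eq:large}, the number of choices for $\ell$ is at most
\[ 2 \cdot \frac{\pi w h d}{4t\sqrt{e}} \leq \frac{\pi h p}{24t}. \]
Summing over $t$ and using $h \leq \sqrt{\phi}$, we obtain
\begin{equation}\label{eq:upper}
\# S \leq \phi + \frac{1.7\pi}{24}\phi p < \phi(1 + 0.23q).
\end{equation}
The bounds \eqref{eq:lower} and \eqref{eq:upper} force $q < 63$, whereas $q > 576$. This proves Proposition~\ref{prop:gap}. \qed

\begin{remark}\label{rmk:table}
All pairs with $F_d = F_e$ and $\Q(\sqrt{-d}) \neq \Q(\sqrt{-e})$ are listed in \cite[Corollary~4.2]{ABP15}. Those with $F_d \neq \Q$ satisfy $d - e \geq \sqrt{e}/2$ when $d > e$, the tightest being $(d, e) = (40, 35)$. This gives an independent check of Proposition~\ref{prop:gap}.
\end{remark}

\section{The proof of Theorem~\ref{thm:sum}}\label{sec:proof}

The theorem will follow from the fact that conjugate singular moduli must occur with the same total coefficient.

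\begin{prop}\label{prop:invariant}
Let $a \in \Z_{>0}$, $n \leq 3$, and $\epsilon_1, \ldots, \epsilon_n \in \{\pm 1\}$. Let $x_1, \ldots, x_n$ be irrational singular moduli, not necessarily distinct, such that $\sum_i \epsilon_i x_i^a \in \Q$. For a singular modulus $y$, put
\[ m(y) = \sum_{i \,:\, x_i = y} \epsilon_i. \]
Then $m$ is constant on every Galois orbit.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n = 0$ being trivial. Let $-d_i$ be the discriminant of $x_i$, and assume that $d = d_1$ is the largest of the $d_i$. Every $d_i$ is at least $15$. It suffices to show that $m$ is constant on the orbit of $J_d$. The terms with $d_i = d$ then add up to an integer multiple of the trace of $J_d^a$, so we may delete them and apply the inductive hypothesis.

Let $G = \Gal(\overline{\Q}/\Q)$, and put
\[ C_i = \{ \sigma \in G : \sigma(x_i) = J_{d_i} \}, \qquad m_\sigma = m(\sigma^{-1}(J_d)). \]
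Suppose that $m_\sigma$ is not constant, and let $\sigma, \tau \in G$ be any pair with $m_\sigma \neq m_\tau$. Let $I$ be the set of indices $i$ such that $d_i < d$ and exactly one of $\sigma, \tau$ lies in $C_i$. Consider the relation
\[ \sum_i \epsilon_i \sigma(x_i)^a - \sum_i \epsilon_i \tau(x_i)^a = 0, \]
which has at most six terms. The terms involving $J_d$ add up to $(m_\sigma - m_\tau)J_d^a$. The dominant terms belonging to an index $i$ with $d_i < d$ are absent or cancel, unless $i \in I$. At most five terms are non-dominant. By Lemma~\ref{lem:size}(1), we have $\lvert J_d \rvert^a \leq \sum_{i \in I} \lvert J_{d_i} \rvert^a + 5(6R)^a$, and so
\begin{equation}\label{eq:key}
\lvert J_d \rvert \leq \sum_{i \in I} \lvert J_{d_i} \rvert + 30R.
\end{equation}
Lemma~\ref{lem:size}(2) now shows that $\# I \geq 2$. Hence $n = 3$ and $I = \{2, 3\}$.

In particular $d_2, d_3 < d$, so $m_\sigma$ equals $\epsilon_1$ on $C_1$ and $0$ elsewhere. The previous paragraph therefore applies to every pair $\sigma \in C_1$, $\tau \notin C_1$. It says that each of $C_2, C_3$ contains exactly one member of every such pair. So each of $C_2, C_3$ is equal to $C_1$ or to $G \setminus C_1$.

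A subset of $G$ and its complement have the same stabiliser under left multiplication, and the stabiliser of $C_i$ is $\Gal(\overline{\Q}/\Q(J_{d_i}))$. Consequently
\[ \Q(J_d) = \Q(J_{d_2}) = \Q(J_{d_3}). \]
Proposition~\ref{prop:gap} and Lemma~\ref{lem:size}(3) give $\lvert J_d \rvert > 2\lvert J_{d_i} \rvert + 30R$ for $i = 2, 3$. This contradicts \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
In each of cases (1)--(4) the sum is rational, because traces are rational. Conversely, suppose that the sum is rational. Discard the rational $x_i$ and apply Proposition~\ref{prop:invariant} to the rest. Note that $m(y)$ has the same parity as the number of times that $y$ occurs.

If $m$ vanishes identically, then either no irrational $x_i$ occurs, or there are two, which are equal and have opposite signs. These are cases (1) and (2).

Otherwise, $m$ is a non-zero constant on some orbit of size at least $2$. Every member of this orbit occurs, and the multiplicities all have the same parity. As there are at most three terms, each member occurs exactly once, and the signs agree. If the orbit has size $3$, we are in case (4). If it has size $2$, then the remaining $x_i$ is rational, since otherwise $m$ would be $\pm 1$ at $x_i$ and $0$ at its other conjugates. This is case (3).
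\end{proof}

\section{Fermat's equation in singular moduli}\label{sec:fermat}

\begin{proof}[Proof of Corollary~\ref{cor:fermat}]
Suppose that $x_1^a + x_2^a \pm x_3^a = 0$ with $x_1x_2x_3 \neq 0$, and apply Theorem~\ref{thm:sum}. Case (2) would make one of the $x_i$ zero.

In cases (3) and (4), let $-d$ be the discriminant of largest absolute value which occurs, so $d \geq 15$. Then $J_d$ occurs exactly once, and at most one other $x_i$ is dominant. Hence $\lvert J_d \rvert \leq \lvert J_e \rvert + 12R$ for some $e < d$, contrary to Lemma~\ref{lem:size}(2).

In case (1), the absolute values of the $x_i$ may be labelled $X > Y \geq Z$, with $X^a = Y^a + Z^a$. So $X \leq Y + Z$. By \cite[Theorem~7.30 and \S12.C]{Cox89}, the absolute values of the non-zero rational singular moduli are, in increasing order,
\[ 12^3,\ 15^3,\ 20^3,\ 32^3,\ 2 \cdot 30^3,\ 66^3,\ 96^3,\ 3 \cdot 160^3,\ 255^3,\ 960^3,\ 5280^3,\ 640320^3. \]
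Each exceeds the sum of any two distinct earlier entries, so $Y = Z$. Then $(X/Y)^a = 2$, which forces $a = 1$ and $X = 2Y$. But no entry is twice another.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP15}
B.~Allombert, Yu.~Bilu, and A.~Pizarro-Madariaga, \emph{CM-points on straight lines}, Analytic number theory, Springer, Cham, 2015, pp.~1--18.

\bibitem{BGT26}
Yu.~Bilu, S.~Gun, and E.~Tron, \emph{Effective multiplicative independence of three singular moduli}, Algebra Number Theory \textbf{20} (2026), no.~6; arXiv:2207.05183.

\bibitem{BMZ13}
Yu.~Bilu, D.~Masser, and U.~Zannier, \emph{An effective ``theorem of Andr\'e'' for CM-points on a plane curve}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 145--152.

\bibitem{Cox89}
D.~A. Cox, \emph{Primes of the form $x^2 + ny^2$}, Wiley, New York, 1989.

\bibitem{FayeRiffaut18}
B.~Faye and A.~Riffaut, \emph{Fields generated by sums and products of singular moduli}, J. Number Theory \textbf{192} (2018), 37--46.

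\bibitem{Fowler23}
G.~Fowler, \emph{Equations in three singular moduli: the equal exponent case}, J. Number Theory \textbf{243} (2023), 256--297; arXiv:2105.12696.

\bibitem{Fowler24}
G.~Fowler, \emph{Some uniform effective results on Andr\'e--Oort for sums of powers in $\C^n$}, arXiv:2405.06456.

\bibitem{Fowler26}
G.~Fowler, \emph{A uniform effective Andr\'e--Oort result}, arXiv:2609.18934.

\bibitem{FowlerTron26}
G.~Fowler and E.~Tron, \emph{Distinct differences of singular moduli}, Manuscripta Math. \textbf{177} (2026); arXiv:2503.19686.

\bibitem{Landau18}
E.~Landau, \emph{\"Uber die Klassenzahl imagin\"ar-quadratischer Zahlk\"orper}, Nachr. Ges. Wiss. G\"ottingen (1918), 285--295.

\bibitem{LucaRiffaut19}
F.~Luca and A.~Riffaut, \emph{Linear independence of powers of singular moduli of degree three}, Bull. Aust. Math. Soc. \textbf{99} (2019), 42--50.

\bibitem{Pila11}
J.~Pila, \emph{O-minimality and the Andr\'e--Oort conjecture for $\C^n$}, Ann. of Math. (2) \textbf{173} (2011), 1779--1840.

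\bibitem{Riffaut19}
A.~Riffaut, \emph{Equations with powers of singular moduli}, Int. J. Number Theory \textbf{15} (2019), 445--468.

\end{thebibliography}

\end{document}
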